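\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\KK}{\mathbb K}
\newcommand{\one}{\mathbf 1}
\newcommand{\calR}{\mathcal R}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Leb}{Leb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title{Occupation time distributions for integrated L\'evy processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the distribution of the time spent on the positive half-line by the integral of an arbitrary real L\'evy process. Its double Laplace transform is given by the conformal welding of two explicit domains. It also satisfies an identity of Spitzer's type, involving the time that the path spends above its chord, which yields a necessary and sufficient condition for a limit law. For integrated Brownian motion this solves the occupation time problem of the random acceleration model: we obtain the density as a geometrically convergent series, its behaviour at the endpoints, and a finite recursion giving every moment in closed form.
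\end{abstract}

\maketitle

\section{Introduction}

Let $V=(V_t,\,t\ge0)$ be a real L\'evy process with $V_0=0$, and let $\tau_t^+$ and $\tau_t^-$ be the times that it spends in $(0,\infty)$ and $(-\infty,0]$ before $t$. If $V$ is a Brownian motion, then $\tau^+_t/t$ follows P.~L\'evy's arcsine law \cite{Levy}, with density $1/(\pi\sqrt{a(1-a)})$. For a general $V$ and $p,q>0$ one has
\begin{equation}\label{classical}
\int_0^\infty\EE\, e^{-p\tau_t^+-q\tau_t^-}\,dt
=\exp\int_0^\infty\bigl(e^{-pt}\,\PP\{V_t>0\}+e^{-qt}\,\PP\{V_t\le0\}-e^{-t}\bigr)\frac{dt}t,
\end{equation}
and $\tau_t^+/t$ converges in law if and only if $\PP\{V_t>0\}$ has a Ces\`aro limit. These results go back to E.~Sparre Andersen \cite{SA} and F.~Spitzer \cite{Sp}; see \cite{GS} for continuous time.

Much less is known about a particle with inertia, whose position is the integral of a Markov velocity. L.~Bogachev and N.~Ratanov \cite{BR} found the occupation time distribution for the telegraph process, whose velocity takes two values (see also \cite{SK}). There the Feynman--Kac equation reduces to two ordinary differential equations, and the arcsine law reappears at large times because the motion is asymptotically diffusive.

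In this paper the velocity is the L\'evy process itself. We set
\begin{equation}\label{XT}
X_t:=\int_0^tV_s\,ds,\qquad T_t^+:=\int_0^t\one_{\{X_s>0\}}\,ds,\qquad T_t^-:=t-T_t^+ .
\end{equation}
Inertia is now felt on every time scale, and new laws take the place of the arcsine law.

The basic example is integrated Brownian motion, known in physics as the \emph{random acceleration process}. Its passage times were studied by McKean \cite{McK}, Goldman \cite{Go} and Lachal \cite{La}, and the time of its maximum by Majumdar, Rosso and Zoia \cite{MRZ}. The distribution of $T_t^+/t$ was posed as an open problem by De Smedt, Godr\`eche and Luck \cite{DGL}. Ouandji Boutcheng et al.\ \cite{OB} computed the second moment. The closest work is that of Burkhardt \cite{Bu}. He derived an integral equation whose kernel is built from Airy functions, obtained the fourth moment from it by numerical integration, and left the distribution as an unsolved problem. For integrated stable processes Profeta and Simon \cite{PS} found the persistence exponent, but we know of no formula for the occupation time.

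Our aim is to solve the problem for every L\'evy process. The main observation is that a Fourier transform in the velocity, combined with a Hankel transform in the position, turns the Feynman--Kac equation on each half-line into the Cauchy--Riemann equation. Matching the two half-lines is then a problem of conformal welding. From its solution we derive a counterpart of \eqref{classical}, the corresponding limit theorem, and the Brownian density.

\begin{remark}
Conformal welding is a classical tool for boundary value problems with a shift, as is the reduction to a Fredholm equation used in Lemma \ref{lem:fred}; see \cite{Ga}. In a different way, welding enters the theory of random walks in the quarter plane \cite{FIM,Ho}.
\end{remark}

Section \ref{sec:results} states Theorems \ref{th1}--\ref{th4}. Section \ref{sec:FK} contains the Feynman--Kac identity on which they rest, and Sections \ref{sec:th1}--\ref{sec:th4} prove them in turn. Section \ref{sec:concl} compares the results with published numerical values and lists some questions. The fourth moment is calculated in Appendix \ref{app}.

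\section{Statement of the main results}\label{sec:results}

Write $\EE\,e^{ikV_t}=e^{-t\psi(k)}$. No assumption is made on $\psi$. Under $\PP_v$ the pair $(X,V)$ starts from $(0,v)$, and $\PP=\PP_0$. For $p,q>0$ put
\begin{equation}\label{PQ}
M_t:=e^{-pT_t^+-qT_t^-},\qquad P(k):=pk+\int_0^k\psi(l)\,dl,\qquad Q(k):=qk+\int_0^k\psi(l)\,dl .
\end{equation}
Since $\re\psi\ge0$, the curves $P(\RR)$ and $Q(\RR)$ are $C^1$ graphs over the real axis. Let $\Omega_+$ be the domain above $P(\RR)$ and $\Omega_-$ the domain below $Q(\RR)$. We glue them by identifying $P(k)$ with $Q(k)$.

Call $(F_+,F_-)$ a \emph{matching pair} if $F_\pm$ is holomorphic in $\Omega_\pm$ and continuous on $\overline\Omega_\pm$, and $F_+\circ P=F_-\circ Q$ on $\RR$. A matching pair is a \emph{welding} if
\begin{equation}\label{Phi}
\Phi(k,y):=\begin{cases}F_+(P(k)+iy),&y\ge0,\\ F_-(Q(k)+iy),&y\le0,\end{cases}
\end{equation}
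is a homeomorphism of $\RR^2$ onto $\CC$.

\begin{theorem}\label{th1}
There is exactly one welding with $F_+(0)=0$ and $F_+(iy)\sim iy$ as $y\to+\infty$. The function $G:=F_+\circ P=F_-\circ Q$ is continuously differentiable, and
\begin{equation}\label{main}
\int_0^\infty\EE\bigl[e^{-pT_t^+-qT_t^-+ikV_t}\bigr]\,dt=\frac{G'(k)}{(p+\psi(k))(q+\psi(k))},\qquad k\in\RR .
\end{equation}
\end{theorem}

\begin{remark}
The interior values of $F_\pm'$ give the joint law of $(T_t^+,X_t,V_t)$; see \eqref{h} and \eqref{F}.
\end{remark}

The next result expresses the welding through the position of the path relative to its chord. Let
\[
\bar V_t:=X_t/t,\qquad S_t^+:=\Leb\{s\le t:\ X_s\ge s\bar V_t\},\qquad S_t^-:=t-S_t^+,\qquad N_t:=e^{-pS_t^+-qS_t^-}.
\]

\begin{theorem}\label{th2}
\textup{(a)} For all $k,l\in\RR$, the left side being $G'(k)/P'(k)$ if $k=l$,
\begin{equation}\label{two}
\frac{G(k)-G(l)}{P(k)-P(l)}=\exp\int_0^\infty\EE\Bigl[(e^{-pt}-N_t)\,e^{ik(V_t-\bar V_t)+il\bar V_t}\Bigr]\frac{dt}t .
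\end{equation}
In particular,
\begin{equation}\label{spitzer}
\int_0^\infty\EE\,e^{-pT_t^+-qT_t^-}\,dt=\frac1{pq}\,\exp\int_0^\infty\bigl(e^{-t}-\EE\,e^{-pS_t^+-qS_t^-}\bigr)\frac{dt}t .
\end{equation}

\textup{(b)} There is an infinitely divisible random variable $W$ with
\begin{equation}\label{W}
\EE\,e^{ilW}=\frac{G'(0)\,l}{G(l)}=\exp\int_0^\infty\EE\bigl[N_t\,(e^{il\bar V_t}-1)\bigr]\frac{dt}t,
\end{equation}
and for every initial velocity $v$,
\begin{equation}\label{v}
\int_0^\infty\EE_v\,e^{-pT_t^+-qT_t^-}\,dt=\frac1p\,\PP\{W>-v\}+\frac1q\,\PP\{W\le-v\}.
\end{equation}
\end{theorem}

Identity \eqref{spitzer} leads to a counterpart of Spitzer's limit theorem. Define probability measures on $[0,1]$ by $\nu_t(db):=t^{-1}\int_0^t\PP\{S_s^+/s\in db\}\,ds$.

\begin{theorem}\label{th3}
\textup{(a)} As $t\to\infty$, the fraction $T_t^+/t$ converges in law to some $A$ if and only if $\nu_t$ converges weakly to some $\nu$. In that case
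\begin{equation}\label{MK}
\EE\,\frac1{pA+q(1-A)}=\frac1{pq}\exp\int\log\bigl(pb+q(1-b)\bigr)\,\nu(db),
\end{equation}
and on $(0,1)$ the law of $A$ is absolutely continuous, with density
\begin{equation}\label{dens}
f(a)=\frac{\sin(\pi\nu[0,a])}{\pi a(1-a)}\,\exp\int\log|a-b|\,\nu(db).
\end{equation}

\textup{(b)} Let $V$ be strictly $\alpha$-stable with $\rho:=\PP\{V_1\ge0\}\in(0,1)$. Then \textup{(a)} holds with $A=T_1^+$ and $\nu$ the law of $B:=S_1^+$. Moreover,
\begin{equation}\label{theta}
\PP\{B=0\}=\theta:=\frac\rho{1+\alpha(1-\rho)},\qquad
\PP\{A\le a\}\sim C_*\,\frac{\sin\pi\theta}{\pi\theta}\,a^\theta\quad(a\downarrow0),
\end{equation}
where $C_*:=\exp\EE[\log B;\,B>0]>0$.
\end{theorem}

\begin{remark}
Formula \eqref{MK} says that the law of $A$ is the Markov--Krein transform \cite{Ke} of the signed measure $\delta_0+\delta_1-\nu$. The classical generalized arcsine laws are the transforms of $(1-\rho)\delta_0+\rho\delta_1$.
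\end{remark}

For the Brownian case, set $c:=3\sqrt3/\pi$ and let $\KK:=\mathbb Q(\sqrt3)[1/\pi]$.

\begin{theorem}\label{th4}
Let $V$ be a Brownian motion and $A:=T_1^+$.

\textup{(a)} For $p,q>0$, let $G$ be the conformal map of the curvilinear triangle
\[
\Delta:=\Bigl\{x+iy:\ x>0,\ -\sqrt{(x^2+q)/3}<y<\sqrt{(x^2+p)/3}\Bigr\}
\]
onto the right half-plane such that $G(0)=0$ and $G(k)\sim k^3$ at infinity. Then
\[
\EE\,\frac1{pA+q(1-A)}=\frac{G'(0)}{pq}.
\]

\textup{(b)} Every moment of $A$ lies in $\KK$ and is given by the finite algebraic recursion of Section \textup{\ref{sec:rec}}. In particular, $\EE A^2=c/4$ and
\begin{equation}\label{fourth}
\EE A^4=\frac{141}{128}-\frac{81\sqrt3}{16}+\frac{225\sqrt3}{16\pi}+\frac{81}{32\pi^2}.
\end{equation}

\textup{(c)} The law of $A$ has the density
\begin{equation}\label{series}
f(a)=\frac1{\pi\sqrt{a(1-a)}}\,\re\sum_{n=0}^\infty\gamma_n
\left(\frac{e^{i\pi/4}(1-a)^{1/4}-a^{1/4}}{e^{i\pi/4}(1-a)^{1/4}+a^{1/4}}\right)^{2n},\qquad0<a<1 .
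\end{equation}
The series converges geometrically for every $a\in(0,1)$. Its coefficients $\gamma_n\in\KK$ are obtained from the moments in \textup{(b)} by expanding, at $\eta=0$,
\begin{equation}\label{gamma}
\sum_{n=0}^\infty\gamma_n\eta^{2n}=\EE\,\frac{(1-\eta^2)^2}{(1+\eta)^4A+(1-\eta)^4(1-A)} .
\end{equation}
Thus $\gamma_0=1$, $\gamma_1=16c-24$ and $\gamma_2=6128-20736\sqrt3+17376c+384c^2$.

\textup{(d)} The density is real-analytic and strictly positive on $(0,1)$, and
\[
f(a)=f(1-a)\sim\frac{C_*}{\pi\sqrt2}\,a^{-3/4},\qquad a\downarrow0 .
\]
\end{theorem}

\begin{remark}
The term $n=0$ of \eqref{series} is the arcsine density. By the invariance principle, \eqref{series} is also the limit law of the fraction of time spent positive by the integral of any nondegenerate centred L\'evy process or random walk with finite variance.
\end{remark}

\section{A Feynman--Kac identity}\label{sec:FK}

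Let $J_0$ be the Bessel function, and for $xy\ge0$ put
\[
j(x,y):=J_0(2\sqrt{xy}\,)=\sum_{n\ge0}\frac{(-xy)^n}{(n!)^2}.
\]
Then $|j|\le1$, $j(0,y)=1$, $\partial_x\partial_yj=-j$, and $j\to0$ as $xy\to\infty$. Define functions on $\overline\Omega_\pm$ by
\begin{equation}\label{h}
\begin{aligned}
h_+^v(P(k)+iy)&:=\EE_v\int_0^\infty M_t\,e^{ikV_t}j(X_t,y)\,\one_{\{X_t>0\}}\,dt,&&y\ge0,\\
h_-^v(Q(k)+iy)&:=\EE_v\int_0^\infty M_t\,e^{ikV_t}j(X_t,y)\,\one_{\{X_t\le0\}}\,dt,&&y\le0 .
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:FK}
The functions $h_\pm^v$ are continuous on $\overline\Omega_\pm$ and holomorphic in $\Omega_\pm$. They satisfy $|h_+^v|\le1/p$, $|h_-^v|\le1/q$, and $h_+^v(P(k)+iy)\to0$ as $y\to+\infty$. On the boundary,
\begin{equation}\label{bdry}
P'(k)\,h_+^v(P(k))+Q'(k)\,h_-^v(Q(k))=e^{ikv}.
\end{equation}
\end{lemma}

\begin{proof}
We have $-dM_t=M_t(p\one_{\{X_t>0\}}+q\one_{\{X_t\le0\}})\,dt$, a measure of total mass one. This gives the bounds. Continuity and the limit follow by dominated convergence. The process $e^{ikV_t}+\psi(k)\int_0^te^{ikV_s}ds$ is a martingale, so integration by parts in $M_te^{ikV_t}$ gives \eqref{bdry}.

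To prove holomorphy, take $\chi\in C_c^\infty(\RR)$ and $\omega\in C_c^\infty(0,\infty)$, and put
\[
g(u):=\int\chi(k)e^{iku}dk,\qquad g_1(u):=\int\chi(k)\psi(k)e^{iku}dk,\qquad
r(x):=\one_{\{x>0\}}\int\omega'(y)j(x,y)\,dy .
\]
Then $ug(u)=i\int\chi'(k)e^{iku}dk$ is bounded, and $g(V_t)+\int_0^tg_1(V_s)\,ds$ is a martingale. The function $r$ is bounded and Lipschitz, since $r(0+)=0$ and $r'(x)=\int\omega(y)j(x,y)\,dy$ for $x>0$. Hence $r(X_t)$ is absolutely continuous, with derivative $V_tr'(X_t)\one_{\{X_t>0\}}$ almost everywhere. The product $M_tr(X_t)g(V_t)$ vanishes at $t=0$ and $t=\infty$, so integration by parts gives
\[
\EE_v\int_0^\infty M_t\bigl[r(X_t)(pg+g_1)(V_t)-r'(X_t)V_tg(V_t)\bigr]\one_{\{X_t>0\}}\,dt=0 .
\]
With $z=P(k)+iy$ and $\zeta(k,y)=\chi(k)\omega(y)$, this reads
\[
0=\iint h_+^v(z)\bigl(P'(k)\,\partial_y\zeta-i\,\partial_k\zeta\bigr)\,dk\,dy=\int_{\Omega_+}h_+^v\,dz\wedge d\zeta .
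\]
By linearity and approximation the identity holds for all $\zeta\in C_c^1$. Since $(k,y)\mapsto z$ is a $C^1$ diffeomorphism, $\bar\partial h_+^v=0$ in the sense of distributions, and $h_+^v$ is holomorphic by Weyl's lemma.

The same argument applied to $-V$ shows that the contribution of $\{X_t<0\}$ to $h_-^v$ is holomorphic. The contribution of $\{X_t=0\}$ is constant, because $V_t=0$ for almost every $t$ with $X_t=0$.
\end{proof}

\section{Proof of Theorem \ref{th1}}\label{sec:th1}

Define $F_\pm$ on $\overline\Omega_\pm$ by
\begin{equation}\label{F}
F_\pm(0)=0,\qquad F_+'=1-(p-q)h_+^0,\qquad F_-'=1+(p-q)h_-^0 .
\end{equation}
These functions are $C^1$ up to the boundary, and $F_+(P(k)+iy)\sim iy$ as $y\to+\infty$. Since $P'-Q'=p-q$, identity \eqref{bdry} with $v=0$ gives $(F_+\circ P)'=(F_-\circ Q)'$. So $(F_+,F_-)$ is a matching pair. The left side of \eqref{main} is $h_+^0(P)+h_-^0(Q)$, and by \eqref{bdry} again,
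\[
Q'\cdot\bigl(h_+^0(P)+h_-^0(Q)\bigr)=1-(p-q)h_+^0(P)=F_+'(P)=G'/P'.
\]
This is \eqref{main}. It remains to show that the pair is a welding, and that it is unique.

\begin{lemma}\label{lem:weld}
The derivatives $F_\pm'$ are bounded away from zero, and $(F_+,F_-)$ is a welding. If $\psi$ is real, then $|F_\pm(z)|\ge\delta|z|$ for some $\delta>0$.
\end{lemma}

\begin{proof}
Suppose $p\ge q$; otherwise exchange the two sides. Then $|F_+'-1|\le1-q/p$. On the boundary $F_-'(Q)=F_+'(P)\,P'/Q'$, where
\[
P'/Q'=1+\frac{p-q}{q+\psi}
\]
has real part at least $1$ and modulus at most $p/q$. The boundary values of $F_-'$ therefore lie in a compact set $E\subset\CC\setminus(-\infty,0]$. The maximum principle for bounded holomorphic functions, applied to polynomials in $F_-'$, shows that all values of $F'_-$ lie in the polynomial hull of $E$. This hull is compact and omits $0$, so $|F_\pm'|\ge\delta>0$. If $\psi$ is real, then $P'/Q'$ is real and $\re F_\pm'\ge q/p$. The domains are half-planes in that case, and the last assertion follows by integration.

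The map \eqref{Phi} is $C^1$ with positive Jacobian on each closed half-plane. On $\{y=0\}$ its two one-sided Jacobian matrices share their first column, so all their convex combinations have positive determinant. By the Lipschitz inverse function theorem \cite{Cl}, $\Phi$ is locally a bi-Lipschitz homeomorphism.

Let $(k(s),y(s))$, $0\le s<s_0$, be a lift under $\Phi$ of a bounded line segment traversed at unit speed. For almost every $s$, one of $|P'(k)\dot k+i\dot y|$ and $|Q'(k)\dot k+i\dot y|$ is at most $1/\delta$. Taking real parts gives $|\dot k|\le1/(q\delta)$. Thus $k$ stays bounded, and so do $P'(k)$, $Q'(k)$ and $\dot y$. The lift therefore extends to $s_0$. A local homeomorphism under which all segments lift is a covering, and so $\Phi$ is a homeomorphism onto $\CC$.
\end{proof}

\begin{lemma}\label{lem:entire}
Every matching pair has the form $(\mathcal E\circ F_+,\mathcal E\circ F_-)$ with $\mathcal E$ entire.
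\end{lemma}

\begin{proof}
If $(u_+,u_-)$ is a matching pair, the functions $u_\pm\circ F_\pm^{-1}$ combine into a continuous function on $\CC$. It is holomorphic off the regular $C^1$ curve $G(\RR)$, hence entire by Morera's theorem.
\end{proof}

For a second welding $\mathcal E$ is injective, hence affine, and the normalization makes it the identity. This proves Theorem \ref{th1}.

\section{Proof of Theorem \ref{th2}}\label{sec:th2}

We first solve \eqref{bdry} for an averaged initial velocity. Write $\hat\chi(l):=\int\chi(v)e^{ilv}dv$.

\begin{lemma}
If $\chi\in L^1(\RR)$ and $\hat\chi$ has compact support, then
\begin{equation}\label{cauchy}
\int\chi(v)\,h_+^v(z)\,dv=\frac1{2\pi i}\int\frac{F_+'(z)\,\hat\chi(l)}{G(l)-F_+(z)}\,dl,\qquad z\in\Omega_+ .
\end{equation}
\end{lemma}

\begin{proof}
Define a bounded holomorphic function $H$ on $\CC\setminus G(\RR)$ by
\[
H(F_\pm(z)):=\pm\frac1{F_\pm'(z)}\int\chi(v)h_\pm^v(z)\,dv .
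\]
The domain $F_+(\Omega_+)$ lies to the left of $G$. By \eqref{bdry}, the left boundary value of $H$ at $G(l)$ exceeds the right one by $\hat\chi(l)/G'(l)$. Green's formula shows that $H$ has the same distributional $\bar\partial$-derivative as
\[
\zeta\mapsto\frac1{2\pi i}\int\frac{\hat\chi(l)}{G(l)-\zeta}\,dl .
\]
The difference is thus entire, and it is bounded near infinity. Both terms tend to zero along $\zeta=F_+(iy)$, $y\to+\infty$, so the difference vanishes.
\end{proof}

\begin{proof}[Proof of part \textup{(a)}]
Fix $k$ and put $z=P(k)+iy$. The divided difference
\[
\frac{F_+(z)-F_+(P(l))}{z-P(l)},\qquad(l,y)\in\RR\times[0,\infty),
\]
is continuous and has no zeros, by Lemma \ref{lem:weld}. It tends to $1$ as $y\to\infty$, locally uniformly in $l$. Let $\Lambda(l,y)$ be its continuous logarithm that tends to $0$. For $l$ in a compact set we have
\begin{equation}\label{lower}
|G(l)-F_+(z)|\ge\delta\,|P(l)-z|
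\end{equation}
with some $\delta>0$. Thus $|\partial_y\Lambda|\le C/|P(l)-z|$, which is locally integrable in $(l,y)$.

If $q$ is replaced by $p$, then $M_t$ becomes $e^{-pt}$ and $F_+$ becomes the identity. Subtracting this case of \eqref{cauchy} from the general one gives
\[
\int\chi(v)\,\EE_v\int_0^\infty(M_t-e^{-pt})\,e^{ikV_t}j(X_t,y)\one_{\{X_t>0\}}\,dt\,dv
=\frac1{2\pi}\int\hat\chi(l)\,\partial_y\Lambda(l,y)\,dl .
\]
Multiply by $e^{-\lambda y}$ and integrate over $y>0$. On the left, $j(X_t,y)$ is replaced by $\lambda^{-1}e^{-X_t/\lambda}$. On the right, $\partial_y\Lambda$ is replaced by the continuous function
\begin{equation}\label{right}
-\Lambda(l,0)+\lambda\int_0^\infty e^{-\lambda y}\Lambda(l,y)\,dy .
\end{equation}
Take $\chi(v)=e^{-il_0v}(\sin\epsilon v)^2/(\epsilon v)^2$ and let $\epsilon\downarrow0$. Then $\hat\chi/2\pi$ is a probability density shrinking to $l_0$, so the right side tends to \eqref{right} at $l=l_0$.

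On the left, realize $\PP_v$ by $(X_s+vs,V_s+v)$. For fixed $t$, change the variable $v$ to the endpoint $x=X_t+vt$, so that $dv=dx/t$. The path becomes $X_s-s\bar V_t+xs/t$; let $M_t^x$ be its weight. The bound $|M_t^x-e^{-pt}|\le|e^{-qt}-e^{-pt}|$ is integrable against $dt/t$. By dominated convergence, the left side tends to
\[
\int_0^\infty\frac{dt}t\int_0^\infty\frac{e^{-x/\lambda}}\lambda\,
\EE\Bigl[(M_t^x-e^{-pt})\,e^{ik(V_t-\bar V_t)+il_0\bar V_t+i(k-l_0)x/t}\Bigr]dx .
\]
Finally let $\lambda\downarrow0$. Since $M_t^x\to N_t$ as $x\downarrow0$, we obtain
\[
\int_0^\infty\EE\Bigl[(N_t-e^{-pt})\,e^{ik(V_t-\bar V_t)+il_0\bar V_t}\Bigr]\frac{dt}t=-\Lambda(l_0,0),
\]
which is \eqref{two}. Taking $k=l=0$ and using \eqref{main} gives
\begin{equation}\label{spitzer2}
\int_0^\infty\EE M_t\,dt=\frac1q\exp\int_0^\infty(e^{-pt}-\EE N_t)\frac{dt}t .
\end{equation}
By Frullani's integral this is \eqref{spitzer}.
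\end{proof}

\begin{proof}[Proof of part \textup{(b)}]
Since $\bar V_t=\int_0^t(1-s/t)\,dV_s$, we have $e^{-pt}\,\EE\,e^{il\bar V_t}=e^{-tP(l)/l}$. Frullani's integral gives
\[
\frac{P(l)}{pl}=\exp\int_0^\infty e^{-pt}\,\EE\bigl[1-e^{il\bar V_t}\bigr]\frac{dt}t .
\]
Together with \eqref{two} at $(0,l)$ and $(0,0)$, this proves the second equality in \eqref{W}. Restricting the integral in \eqref{W} to $t>\epsilon$ gives a compound Poisson characteristic function. The limit $G'(0)l/G(l)$ is continuous at $0$, so $W$ exists and is infinitely divisible.

Apply \eqref{cauchy} to $\chi'$, where $\hat\chi\in C_c^\infty$, and let $z=iy\to0$. Dominated convergence applies by \eqref{lower}, since $|P(l)-iy|\ge p|l|$. As $pF_+'(0)=G'(0)$, we get
\[
\int\chi'(v)\,ph_+^v(0)\,dv=-\frac1{2\pi}\int\hat\chi(l)\,\EE\,e^{ilW}\,dl=-\EE\,\chi(-W).
\]
Such $\chi$ are dense in the Schwartz space, so the distributional derivative of $v\mapsto ph_+^v(0)$ is the law of $-W$. By \eqref{h}, this function is left-continuous and vanishes at $-\infty$. Hence $ph_+^v(0)=\PP\{-W<v\}$. By \eqref{bdry}, $qh_-^v(0)=1-ph_+^v(0)$, and \eqref{v} follows.
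\end{proof}

\section{Proof of Theorem \ref{th3}}\label{sec:th3}

\begin{proof}[Proof of part \textup{(a)}]
For $\lambda>0$, define a measure and a function on $[0,\infty)\times[0,1]$ by
\[
\mu_\lambda(ds,db):=ds\;\PP\bigl\{\lambda S^+_{s/\lambda}/s\in db\bigr\},\qquad
\ell_{p,q}(s,b):=\frac{e^{-ps}-e^{-s(pb+q(1-b))}}s .
\]
The function $\ell_{p,q}$ is continuous and decays exponentially in $s$, and $\mu_\lambda([0,s]\times\cdot)=s\,\nu_{s/\lambda}$. Identity \eqref{spitzer2} at $(\lambda p,\lambda q)$ becomes
\begin{equation}\label{scaled}
\int_0^\infty e^{-qs}\,\EE\,e^{-(p-q)\lambda T^+_{s/\lambda}}\,ds=\frac1q\exp\int\ell_{p,q}\,d\mu_\lambda .
\end{equation}

Suppose $\nu_t\to\nu$. Then $\mu_\lambda\to ds\otimes\nu$ vaguely as $\lambda\downarrow0$, and the right side of \eqref{scaled} tends to that of \eqref{MK}. For fixed $\beta=p-q\ge0$, the functions $s\mapsto\EE\exp(-\beta\lambda T^+_{s/\lambda})$ are bounded by $1$ and $\beta$-Lipschitz. Their Laplace transforms converge, so by the Arzel\`a--Ascoli theorem they converge pointwise. Taking $s=1$ shows that $T_t^+/t$ converges in law. Passing to the limit on the left of \eqref{scaled} gives \eqref{MK}.

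Conversely, suppose $T_t^+/t$ converges in law. By \eqref{scaled}, $\int\ell_{p,q}\,d\mu_\lambda$ converges for all $p,q$. The measures $\mu_\lambda$ have Lebesgue first marginal, so they are vaguely relatively compact, and all limit points $\mu$ have the same integrals $\int\ell_{p,q}\,d\mu$. Applying $\partial_p+\partial_q$, we see that they have the same integrals $\int e^{-psb-qs(1-b)}d\mu$. They coincide by uniqueness of the two-dimensional Laplace transform. Hence $\nu_{1/\lambda}=\mu_\lambda([0,1]\times\cdot)$ converges.

Taking $p=z-1$, $q=z$ in \eqref{MK} and continuing analytically gives
\[
\EE\,\frac1{z-A}=\frac1{z(z-1)}\exp\int\log(z-b)\,\nu(db),\qquad\im z>0 .
\]
The right side is bounded near compact subsets of $(0,1)$. Stieltjes inversion yields absolute continuity and \eqref{dens}.
\end{proof}

\begin{proof}[Proof of part \textup{(b)}]
By self-similarity, the laws of $T_t^+/t$ and of $(S_t^+/t,\,t^{-1/\alpha}\bar V_t)$ do not depend on $t$. We use the following result of Profeta and Simon \cite[Theorem A]{PS}, where $\asymp$ means that the ratio stays between two positive constants:
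\begin{equation}\label{PS}
\PP\{X_s\le s\text{ for all }s\le t\}\asymp t^{-\theta},\qquad t\to\infty .
\end{equation}

Put $q=1$ and let $p\to\infty$ in \eqref{v}. It follows that $W$ converges in law to $W_\infty:=\sup_{0<s\le\mathbf e}X_s/s$, where $\mathbf e$ is an independent standard exponential time. By scaling and \eqref{PS}, $\PP\{W_\infty\le x\}\asymp x^{\alpha\theta}$ as $x\downarrow0$. Hence $\EE\,e^{-\beta W_\infty}\asymp\beta^{-\alpha\theta}$ as $\beta\to\infty$.

We can also pass to the limit in \eqref{W}, by dominated convergence, because the stable variable $X_1$ has $\EE\bigl|\log|X_1|\bigr|<\infty$. On $\{B=0\}$ we have $X_s/s\le X_1$ for all $s\le1$, and so $X_1\ge0$. Therefore
\[
-\log\EE\,e^{-\beta W_\infty}=\EE\Bigl[\int_0^\infty e^{-t}\bigl(1-e^{-\beta X_1t^{1/\alpha}}\bigr)\frac{dt}t;\ B=0\Bigr].
\]
The inner integral is $\alpha\log^+(\beta X_1)+O(1)$, uniformly. The right side is thus $\alpha\,\PP\{B=0\}\log\beta+O(1)$, which proves $\PP\{B=0\}=\theta$.

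Now \eqref{MK} and monotone convergence give
\begin{equation}\label{taub}
p^\theta\,\EE\,\frac1{pA+1-A}=\exp\EE\Bigl[\log\Bigl(B+\frac{1-B}p\Bigr);\,B>0\Bigr]\longrightarrow C_*,\qquad p\to\infty .
\end{equation}
By scaling and the Markov property at time $1$,
\[
\PP\{A\le1/p\}\ge\PP\{X_1\le0,\ V_1\le-1\}\;\PP\{X_s\le s\text{ for all }s\le p\}.
\]
The first factor is positive by Harris's inequality, as both events have positive probability and are decreasing in the increments of $V$. So \eqref{PS} shows that $C_*>0$.

By \eqref{taub}, $\EE(z+A)^{-1}\sim C_*z^{\theta-1}$ as $z\downarrow0$. This is the Laplace transform of the monotone function $t\mapsto\EE\,e^{-tA}$. Karamata's Tauberian theorem and the monotone density theorem \cite[\S1.7]{BGT} give $\EE\,e^{-tA}\sim C_*t^{-\theta}/\Gamma(1-\theta)$. A second application of Karamata's theorem gives \eqref{theta}.
\end{proof}

\section{Proof of Theorem \ref{th4}}\label{sec:th4}

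The law of $A$ does not depend on the variance of $V$, so we take $\psi(k)=3k^2$. Then $P(k)=k^3+pk$, $Q(k)=k^3+qk$, and $\Omega_\pm$ are the upper and lower half-planes. By scaling and Theorem \ref{th1},
\begin{equation}\label{m}
\EE\,\frac1{pA+q(1-A)}=\frac{m(p,q)}{pq},\qquad m(p,q):=G'(0).
\end{equation}
By symmetry, $A$ and $1-A$ have the same law, as do $B$ and $1-B$. Here $\theta=1/4$, and by \eqref{theta} the law of $A$ has no atom at $0$ or $1$.

\subsection{Analytic continuation}
By \eqref{m}, $m$ is holomorphic for $\re p,\re q>0$. The convergence of \eqref{series} depends on continuing it further.

\begin{lemma}\label{lem:fred}
The function $m$ extends holomorphically to all $p,q\in\CC\setminus(-\infty,0]$. For $p,q>0$ we have $F_\pm(z)=ze^{w_\pm(z)}$, where $w_\pm$ is smooth in $(p,q,z)$ up to the boundary, and $w_\pm$ and all its derivatives in $p,q$ tend to zero as $z\to\infty$.
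\end{lemma}

\begin{proof}
For $p,q\notin(-\infty,0]$ put $\sigma:=k^2+kl+l^2\ge(k^2+l^2)/2$ and, with principal logarithms,
\[
L(k,l):=\log(\sigma+p)-\log(\sigma+q),\qquad Kg(k):=\frac1{2\pi i}\int_\RR\partial_lL(k,l)\,g(l)\,dl .
\]
We have $|\partial_k^n\partial_lL|\le C_n(1+|k|+|l|)^{-3-n}$, locally uniformly in $p,q$. So $K$ is compact on $C_0(\RR)$, and any solution $g\in C_0(\RR)$ of
\begin{equation}\label{fred}
g+Kg=L(\cdot,0),
\end{equation}
or of the homogeneous equation, satisfies
\begin{equation}\label{decay}
|g^{(n)}(k)|\le C_n'(1+\|g\|_\infty)(1+|k|)^{-2-n}.
\end{equation}

Since $P(k)-P(l)=(k-l)(\sigma+p)$, the set $P(\RR)\cup\{\infty\}$ is a $C^1$ Jordan curve on the sphere, smooth away from infinity. If $g$ satisfies \eqref{decay}, then $g\circ P^{-1}$ is H\"older continuous on this curve and vanishes at infinity. Let $C_P^+g$ and $C_P^-g$ be the restrictions of
\[
\frac1{2\pi i}\int_\RR\frac{g(l)P'(l)}{P(l)-z}\,dl
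\]
to the left and right sides of the curve. By the Plemelj--Privalov theorem \cite{Ga}, they extend continuously to the closures in the sphere and vanish at infinity. Their boundary values are smooth in $k$ and differ by $g$. Define $C_Q^\pm g$ in the same way. The two Cauchy kernels differ by $\partial_lL$, so Plemelj's formula gives
\begin{equation}\label{plemelj}
(C_P^+g)\circ P-(C_Q^-g)\circ Q=g+Kg .
\end{equation}

We need a rigidity property. Suppose that $u_1$ is holomorphic on one side of $P(\RR)$, that $u_2$ is holomorphic on the opposite side of $Q(\RR)$, and that both are continuous on the closures in the sphere. If $u_1\circ P=u_2\circ Q$ is smooth, then $u_1$ and $u_2$ are constant. Indeed, take $\zeta$ outside the closed curve traced by $u_1\circ P$. By the argument principle, the numbers of solutions of $u_1=\zeta$ and of $u_2=\zeta$ add up to zero. The images therefore lie in that curve, which has zero area, and the open mapping theorem applies.

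If $g+Kg=0$, then \eqref{plemelj} and rigidity give $C_P^+g=0$ and $C_Q^-g=0$. Hence $-(C_P^-g)\circ P=g=(C_Q^+g)\circ Q$, and rigidity gives $g=0$. By the Fredholm alternative, \eqref{fred} has a unique solution $g$, and it depends holomorphically on $(p,q)$.

Put $w_+:=-C_P^+g$ and $w_-:=-C_Q^-g$. Since $e^{L(k,0)}=P(k)/Q(k)$, identity \eqref{plemelj} shows that for $p,q>0$ the functions $ze^{w_\pm(z)}$ form a matching pair. The entire function in Lemma \ref{lem:entire} grows at most linearly, by Lemma \ref{lem:weld}, and the normalization makes it the identity. So $F_\pm=ze^{w_\pm}$, and
\[
m(p,q)=p\,e^{w_+(0)}=p\exp\Bigl(-\frac{g(0)}2-\frac1{2\pi i}\int_0^\infty\frac{g(l)-g(-l)}l\,\frac{3l^2+p}{l^2+p}\,dl\Bigr).
\]
By \eqref{decay}, this expression is holomorphic in the stated domain.

Finally, Cauchy's estimates extend \eqref{decay} to the derivatives of $g$ in $p,q$. For $p,q>0$, the densities $g\circ P^{-1}$ and $g\circ Q^{-1}$, and all their derivatives in $p,q$, therefore have $n$-th derivatives in $x\in\RR$ of order $(1+|x|)^{-2/3-n}$. The assertions about $w_\pm$ follow.
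\end{proof}

\subsection{Proof of part (a)}
By \eqref{h} and \eqref{F}, $F_\pm(-\bar z)=-\overline{F_\pm(z)}$. Thus the welding maps the first and fourth quadrants, glued together, onto the right half-plane. We have $\re P(x+iy)=x(x^2-3y^2+p)$, and $\im P=8y^3-2py$ on the upper hyperbolic side of $\Delta$. So $P$ maps the boundary of $\Delta\cap\{y>0\}$ bijectively onto the boundary of the first quadrant, and hence maps this domain conformally onto the quadrant. In the same way, $Q$ maps $\Delta\cap\{y<0\}$ onto the fourth quadrant.

The maps $F_+\circ P$ and $F_-\circ Q$ agree on the real axis, so they form one conformal map of $\Delta$ onto the right half-plane. It vanishes at $0$, and it is asymptotic to $k^3$ by Lemma \ref{lem:fred}. Part (a) now follows from \eqref{m}.

\subsection{Proof of part (b)}\label{sec:rec}
Take $p=3(1+\epsilon)$ and $q=3(1-\epsilon)$, and introduce the variables
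\[
k=i\kappa,\qquad\kappa=2\sin\varphi,\qquad\tau=\kappa-\tfrac13\kappa^3=\tfrac23\sin3\varphi,\qquad
D=\frac d{d\tau}=\frac1{2\cos3\varphi}\,\frac d{d\varphi}.
\]
Real $k$ corresponds to imaginary $\varphi$, and $P=3i(\tau+\epsilon\kappa)$, $Q=3i(\tau-\epsilon\kappa)$. Let $f_n^\pm(\tau)$ be the coefficient of $\epsilon^n$ in the Taylor expansion of $F_\pm(3i\tau)/3i$. By Lemma \ref{lem:fred}, $f_n^\pm$ is holomorphic in $\pm\re\tau>0$ and smooth up to the boundary, with $f_0^\pm=\tau$ and $f_n^\pm=o(|\tau|)$ for $n\ge1$. On the imaginary axis the matching condition gives
\begin{equation}\label{rec}
f_n^+-f_n^-=r_n:=\sum_{j=1}^n\frac{\kappa^j}{j!}\bigl((-1)^jD^jf_{n-j}^--D^jf_{n-j}^+\bigr).
\end{equation}
By the theorems of Morera and Liouville, these properties determine $f_n^\pm$ up to a common additive constant, which has no effect on later steps. By \eqref{m}, $\EE(1+\epsilon(2A-1))^{-1}=F_+'(0)/(1-\epsilon)$. Hence
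\begin{equation}\label{mom}
\EE(1-2A)^n=\sum_{j=0}^nDf_j^+\big|_{\varphi=0}.
\end{equation}

Let $\calR_d$ consist of the $\KK$-linear combinations of the functions
\[
\Bigl(\frac\varphi\pi\Bigr)^j\frac{\cos l\varphi}{\cos^N3\varphi},\qquad
\Bigl(\frac\varphi\pi\Bigr)^j\frac{\sin l\varphi}{\cos^N3\varphi}\qquad(j,l,N\in\mathbb Z_{\ge0},\ l\le3N+d).
\]
Then $\tau\in\calR_3$, $D\calR_d\subset\calR_{d-3}$ and $\kappa\calR_d\subset\calR_{d+1}$. We show by induction that $f_n^\pm\in\calR_1$ for $n\ge1$, up to the constant. The induction hypothesis gives $r_n\in\calR_1$, and \eqref{rec} is solved in three steps.

(i) Find $u\in\calR_1$ with
\[
u(\varphi-2\pi/3)-u(\varphi)=r_n(\varphi)-r_n(\pi/3-\varphi).
\]
This is a finite triangular linear system. Indeed, the shift preserves $\cos3\varphi$. On $e^{il\varphi}$ times polynomials in $\varphi/\pi$, the difference operator has diagonal entries $e^{-2\pi il/3}-1\ne0$ if $3\nmid l$, and lowers the degree by exactly one if $3\mid l$. We solve over $\KK[i]$ and take real parts.

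(ii) Put $u_-(\varphi):=\frac12\bigl(u(\varphi)+u(-\pi/3-\varphi)\bigr)$ and $u_+:=u_-+r_n$. The right side in (i) changes sign under $\varphi\mapsto\pi/3-\varphi$, so $u_-$ solves the same equation as $u$. It follows that $u_\pm(\pm\pi/3-\varphi)=u_\pm(\varphi)$.

(iii) The map $\varphi\mapsto\tau$ takes the strip $0<\pm\re\varphi<\pi/3$ onto $\pm\re\tau>0$, identifying $\varphi$ with $\pm\pi/3-\varphi$. So $u_\pm$ is a meromorphic function of $\tau$ in this half-plane. It is $o(|\tau|)$ at infinity, and its only possible pole is $\tau=\pm2/3$. The two principal parts are polynomials over $\KK$ in $1/(1\mp\sin3\varphi)=(1\pm\sin3\varphi)/\cos^23\varphi$, so they lie in $\calR_1$. Subtract their sum from both $u_+$ and $u_-$.

The resulting functions have all the properties that determine $f_n^\pm$, which completes the induction. By \eqref{mom}, all moments lie in $\KK$. The values of $\EE A^2$ and $\EE A^4$ are computed in Appendix \ref{app}.

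\subsection{Proof of part (c)}
The map $\eta\mapsto p(\eta):=(1+\eta)^2/(1-\eta)^2$ sends the unit disc onto $\CC\setminus(-\infty,0]$. By Lemma \ref{lem:fred}, $\Theta(\eta):=m(p(\eta),1/p(\eta))$ is holomorphic in the whole disc. By \eqref{m}, it equals the right side of \eqref{gamma} near $0$, and it is even by the symmetry of $A$. So $\Theta(\eta)=\sum\gamma_n\eta^{2n}$ for $|\eta|<1$. Each $\gamma_n$ is a rational linear combination of moments and therefore lies in $\KK$.

By homogeneity and analytic continuation,
\[
\EE\,\frac1{pA+q(1-A)}=\frac1{\sqrt p\,\sqrt q}\;\Theta\Bigl(\frac{p^{1/4}-q^{1/4}}{p^{1/4}+q^{1/4}}\Bigr),\qquad\re p,\re q>0 .
\]
Take $p=i(1-z)$ and $q=-iz$ with $\im z>0$. The left side becomes $-i\,\EE(A-z)^{-1}$. As $z\to a\in(0,1)$, we have $\sqrt p\sqrt q\to\sqrt{a(1-a)}$, and the argument of $\Theta$ tends to the ratio in \eqref{series}, which lies strictly inside the disc. The right side thus extends holomorphically across $(0,1)$. Stieltjes inversion gives \eqref{series}, and shows that $f$ is real-analytic.

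\subsection{Proof of part (d)}
By \eqref{theta} and symmetry, $B$ has atoms of mass $1/4$ at $0$ and $1$. We claim that for every interval $I\subset(0,1)$,
\begin{equation}\label{holder}
\PP\{B\in I\}\le C|I|^{1/3}.
\end{equation}
Write $V_s=V_s^0+sV_1$ on $[0,1]$, where the bridge $V^0$ is independent of $V_1$. Then
\[
X_s-sX_1=\tfrac12s(1-s)\bigl(Z(s)-V_1\bigr),\qquad Z(s):=2\int_0^1\bigl(V^0_{su}-V^0_{s+(1-s)u}\bigr)\,du .
\]
Hence $B=\beta(V_1)$, where $\beta(x):=\Leb\{Z\ge x\}$. The function $Z$ is $\frac13$-H\"older, with an integrable constant $H$ that depends only on $V^0$. If $x<x'$ and $\beta(x),\beta(x')\in I$, then $Z$ crosses $[x,x']$, so
\[
|I|\ge\beta(x)-\beta(x')\ge\bigl((x'-x)/H\bigr)^3 .
\]
Thus $\beta^{-1}(I)$ has diameter at most $H|I|^{1/3}$. Since $V_1$ has a bounded density, \eqref{holder} follows.

By \eqref{holder}, $\nu[0,a]$ is continuous on $[0,1)$, and by uniform integrability $\EE[\log|a-B|;\,0<B<1]$ is finite and continuous on $[0,1]$. So \eqref{dens} holds at every $a\in(0,1)$, in the form
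\[
f(a)=\frac{\sin(\pi\nu[0,a])}{\pi\,(a(1-a))^{3/4}}\,\exp\EE\bigl[\log|a-B|;\ 0<B<1\bigr].
\]
Here $\nu[0,a]\in[\frac14,\frac34]$, and $\nu[0,a]\to\frac14$ as $a\downarrow0$. This gives positivity and the asymptotics, and completes the proof of Theorem \ref{th4}.

\section{Concluding remarks}\label{sec:concl}

Earlier computations give an independent check. Our value $\EE A^2=3\sqrt3/(4\pi)$ is the one found in \cite{OB}. Formula \eqref{fourth} and the symmetry of $A$ give
\[
\EE A^4\approx0.342\,587\,125,\qquad\EE A^5\approx0.322\,726\,133 .
\]
These agree in all nine digits with the values that Burkhardt \cite{Bu} obtained from multiple integrals of Airy functions. The first coefficients in \eqref{series} are $\gamma_1\approx2.4638$ and $\gamma_2\approx2.3651$.

We have not summed \eqref{series} in terms of classical special functions, and we do not have a closed form for $C_*$. It would also be of interest to find a combinatorial proof of \eqref{spitzer}, like those known for \eqref{classical}. Finally, Lemma \ref{lem:FK} uses the translation invariance of the velocity process. We do not know what replaces the welding when the velocity is an Ornstein--Uhlenbeck process.

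\appendix
\section{The second and fourth moments}\label{app}

We keep the notation of Section \ref{sec:rec} and put $x=\varphi-\pi/6$ and $s=\sin3x$. Then $\kappa=\cos x+\sqrt3\sin x$ and $D=-(2s)^{-1}d/dx$. We look for solutions with $f_n^-(\varphi)=(-1)^{n+1}f_n^+(-\varphi)$, and write
\[
f_n:=f_n^+,\qquad G_n:=\sum_{j=0}^n\frac{\kappa^j}{j!}D^jf_{n-j}.
\]
Equation \eqref{rec} says that $G_n(-\varphi)=(-1)^{n+1}G_n(\varphi)$, while $f_n$ must be even in $x$ and regular at $x=0$. So it suffices to find $G_n\in\calR_1$ of this parity, regular at $x=0$, whose odd part in $x$ is $\sqrt3\,U_n\sin x$, where
\[
U_1=1,\quad U_2=Df_1,\quad U_3=Df_2+\cos x\,D^2f_1,\quad U_4=Df_3+\cos x\,D^2f_2+\tfrac12D^3f_1 .
\]
Using $c\pi/6=\sqrt3/2$, one verifies the solutions
\begin{gather*}
G_1=-2\sqrt3\cos\varphi,\qquad G_2=\frac{2(c\varphi-\sin2\varphi)}{\cos3\varphi},\\
G_3=\frac{2\sqrt3}{\cos^33\varphi}\Bigl(\tfrac38+\tfrac54\cos2\varphi+\tfrac{3\sqrt3}2\cos3\varphi-\tfrac52\cos4\varphi-c\cos\varphi\,(\cos3\varphi+3\varphi\sin3\varphi)\Bigr),
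\end{gather*}
which correspond to
\begin{gather*}
f_1=-4\cos x,\qquad f_2=2(\sin2x-cx)/s,\\
f_3=\bigl(5\sin2x+9\sin3x-\tfrac{17}2\sin4x-\tfrac12\sin6x-4c\cos x\,(\sin3x-3x\cos3x)\bigr)/s^3 .
\end{gather*}
For the fourth step, $R(x):=s^5U_4\sin x$ is given by
\begin{align*}
16R={}&-334+331\cos2x+67\cos4x+108\cos5x-152\cos6x-108\cos7x+87\cos8x\\
&+\cos10x+c\,(-8+8\cos2x-31\cos4x+8\cos6x+23\cos8x)\\
&+cx\,(216\sin2x-66\sin4x+24\sin6x+42\sin8x).
\end{align*}
The odd function
\begin{align*}
Y(\varphi):={}&\tfrac14c\varphi\,(167+108\cos2\varphi-33\cos4\varphi-76\cos6\varphi-21\cos8\varphi)\\
&+c^2\varphi\,(1+\cos6\varphi)+\tfrac32c^2\varphi^2\sin6\varphi-27\sqrt3\cos\varphi\sin6\varphi\\
&+\tfrac18\bigl(-(439+8c)\sin2\varphi+(31c-100)\sin4\varphi+(108+23c)\sin8\varphi+\sin10\varphi\bigr)
\end{align*}
satisfies $Y(x+\pi/6)-Y(x-\pi/6)=-2\sqrt3\,R(x)$. So $Y(\varphi)/\cos^53\varphi$ has the required odd part in $x$. Removing its pole at $x=0$ gives
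\[
G_4=\frac{Y(\varphi)}{\cos^53\varphi}+\frac{141+81c}4\,\frac{\sin3\varphi}{\cos^43\varphi}+\frac{2c^2+5c-16}6\,\frac{\sin3\varphi}{\cos^23\varphi}.
\]

Put $m_n:=\EE(2A-1)^n$. By \eqref{m}, the coefficient of $\epsilon^n$ in $(1-\epsilon^2)\sum_jm_{2j}\epsilon^{2j}$ is $\frac12G_n'(0)$, the derivative being taken in $\varphi$. Hence
\[
m_2-1=c-2,\qquad m_4-m_2=\tfrac{189}8-81\sqrt3+68c+\tfrac32c^2 .
\]
The values stated in Theorem \ref{th4} follow from $\EE A^2=(1+m_2)/4$, $\EE A^4=(1+6m_2+m_4)/16$, $\gamma_1=16m_2-8$ and $\gamma_2=256m_4-288m_2+48$.

\end{document}
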